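\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\zo}{\{0,1\}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\AvgP}{\mathsf{AvgP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\QSAT}{\mathsf{QSAT}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Climb}{\mathsf{Climb}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}

\title{Collapse Theorems for the Polynomial Hierarchy in Heuristica}
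\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirahara \cite{Hir21} proved that if the polynomial hierarchy is easy on average, then its languages can be decided in worst-case time $2^{O(N/\log N)}$, where $N$ is the input length. For a satisfiability problem on $n$ variables this is no better than exhaustive search. It has remained open whether exponential hardness of such a problem implies super-polynomial average-case hardness in $\PH$. We show that it does for two blocks of quantifiers, and we determine how far relativizing arguments can collapse $\PH$ when it is easy on average.

\medskip
\noindent\textbf{$\bullet$ Average-case hardness from quantified satisfiability and local search.} If $\Dist\Sigma_2^p\subseteq\AvgP$, then $\forall\exists$-satisfiability of polynomial-size circuits on $n$ variables is solvable in time $2^{O(n/\log n)}$ with an $\NP$ oracle, and in time $2^{n/2+o(n)}$ without one if the blocks have equal size. Local search over $n$-bit strings is solvable in time $2^{O(n/\log n)}$.

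\medskip
\noindent\textbf{$\bullet$ A logarithmic factor for each level.} If $\Dist\PH\subseteq\AvgP$, then for every $j$, all of $\PH$ is decidable in time $2^{O(N/\log^{j+1}N)}$ with a $\Sigma_j^p$ oracle.

\medskip
\noindent\textbf{$\bullet$ A Heuristica with an infinite hierarchy.} Relative to an oracle, $\Dist\PH\subseteq\AvgP$ and this exponent is optimal for every $j$. In particular, $\PH$ is infinite relative to this oracle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Background}

Heuristica is Impagliazzo's name \cite{Imp95} for a world in which $\NP$ is hard in the worst case and easy on average. To rule it out, one must at least show that $\Dist\PH\subseteq\AvgP$ implies $\P=\NP$. Short of that, one asks which worst-case assumptions make some problem in $\PH$ hard on average.

The strongest known answer is due to Hirahara \cite{Hir21}:
\begin{equation}\label{e:hir}
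\Dist\PH\subseteq\AvgP\quad\Longrightarrow\quad\PH\subseteq\DTIME\big[2^{O(N/\log N)}\big].
\end{equation}
Later work simplified the proof and extended it to randomized algorithms \cite{GK22,Hir22,GKLO22}; see \cite{GHLLO26} for a recent account. The bound itself has not improved. Hirahara and Nanashima \cite{HN21}, building on Impagliazzo \cite{Imp11}, showed that it is optimal relative to an oracle. This leaves two basic questions.

\medskip
\noindent\textbf{Does exponential hardness of a satisfiability problem suffice?} Exponential time hypotheses are stated in terms of the number $n$ of variables, whereas $N$ in \eqref{e:hir} is the length of the whole instance. A circuit that reads $n$ variables takes $\Omega(n\log n)$ bits to write down, so \eqref{e:hir} contradicts no such hypothesis. Chen, Hirahara and Vafa \cite{CHV22} did derive average-case hardness from hypotheses about satisfiability, but only against algorithms running in nearly linear time. Recent preprints claim a subexponential algorithm for $3$-SAT (see \cite[Section 2.5]{Gas26}). This is a further reason to seek hypotheses about general circuits, for which $N$ is an arbitrary polynomial in $n$.

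\medskip
\noindent\textbf{Does an infinite hierarchy suffice?} Even if average-case easiness does not give $\P=\NP$, it might collapse $\PH$ to a fixed level, as small circuits for $\NP$ do. The worst-case lower bounds in \cite{Imp11,HN21} are for languages in $\NP\cap\mathsf{coNP}$, so they do not exclude a relativizing proof of such a collapse.

\subsection{Results}

We answer the first question positively for two blocks of quantifiers. We answer the second negatively for relativizing proofs, and we find the exact collapse that such proofs can give.

\subsubsection{Average-Case Hardness from Quantified Satisfiability and Local Search}

In $\forall\exists$-SAT we are given a circuit $C$ on $n=a+b$ variables, and must decide whether $\forall u\in\zo^a\,\exists y\in\zo^b\;C(u,y)=1$. In \emph{local search} we are given circuits $S\colon\zo^n\to\zo^n$ and $V\colon\zo^n\to\mathbb N$, and must find a \emph{local optimum}, that is, a point $v$ with $V(S(v))\le V(v)$.

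\begin{theorem}\label{t:sat}
Assume $\Dist\Sigma_2^p\subseteq\AvgP$, and fix $\eps\in(0,1)$. On instances of length at most $2^{n^{1-\eps}}$, there are deterministic algorithms for
\begin{itemize}
\item[(a)] $\forall\exists$-SAT, in time $2^{O(n/\log n)}$ with an $\NP$ oracle;
\item[(b)] $\forall\exists$-SAT, in time $2^{\max\{a,b\}+O(n/\log n)}$ with no oracle;
\item[(c)] local search, in time $2^{O(n/\log n)}$ with no oracle.
\end{itemize}
\end{theorem}

Thus $\Sigma_2^p$ is super-polynomially hard on average if $\forall\exists$-SAT needs time $2^{\Omega(n)}$ given an $\NP$ oracle. The same follows if local search needs time $2^{\Omega(n)}$. For comparison, exhaustive search takes time $2^a$, $2^{a+b}$ and $2^n$ in the three cases, up to polynomial factors.

\subsubsection{A Logarithmic Factor for Each Level}

Let $\QSAT_k$ be the problem of evaluating a circuit under $k$ alternating quantifiers, each over $n$ bits.

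\begin{theorem}\label{t:ph}
Assume $\Dist\PH\subseteq\AvgP$. The following hold for every $j\ge0$.
\begin{itemize}
\item[(a)] For all $k$ and $\eps\in(0,1)$, instances of $\QSAT_k$ of length at most $2^{n^{1-\eps}}$ are solvable in time $2^{O(n/\log^j n)}$ with a $\Sigma_j^p$ oracle.
\item[(b)] $\PH\subseteq\DTIME\big[2^{O(N/\log^{j+1}N)}\big]^{\Sigma_j^p}$.
\end{itemize}
\end{theorem}

The case $j=0$ of (b) is \eqref{e:hir}. For $j\ge1$, we know of no earlier bound better than \eqref{e:hir}.

\subsubsection{A Heuristica with an Infinite Hierarchy}

\begin{theorem}\label{t:oracle}
There is an oracle $\cO$ such that $\Dist\PH^{\cO}\subseteq\AvgP^{\cO}$ and, for every $j\ge0$,
\[
\Sigma_{j+1}^{p,\cO}\;\not\subseteq\;\DTIME\big[2^{o(N/\log^{j+1}N)}\big]^{\Sigma_j^{p,\cO}}.
\]
In particular, $\PH^{\cO}$ is infinite.
\end{theorem}

The case $j=0$ is known from \cite{HN21}. Our proof of Theorem~\ref{t:ph} relativizes, so the two theorems match at every level, up to the constant in the exponent.

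\subsection{Techniques}

\noindent\textbf{A Mistake Bound (Lemma~\ref{l:main}).} Fix a long instance $x$. Suppose that we receive $m$-bit questions about $x$, one at a time, and must find an $m$-bit witness for each. We guess by running all programs of length $s=O(m/\log m)$ on $x$, the earlier mistakes, and the new question. If every guess fails, we record a mistake and are told a witness. We show that there are at most $|x|/m$ mistakes, however the questions and witnesses are chosen.

The reason is that a witness which cannot be guessed has a description, using an oracle, that is about $s$ bits shorter than its best description without one. Average-case easiness gives a chain rule that removes the oracle at a polynomial cost in time. So after $r$ mistakes, each polynomial increase in time lowers the Kolmogorov complexity of the whole record by about $rs$. As in Hirahara's analysis \cite{Hir21} of computational depth \cite{AFMV06}, we can afford $\Omega(\log m)$ such increases. This gives $rs\log m=O(|x|+rm)$. The new point is that $|x|$ is charged only once, so it affects the number of mistakes and not the length of the programs that we try.

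\medskip
\noindent\textbf{The Algorithms (Theorems~\ref{t:sat} and~\ref{t:ph}).} The mistake bound is useful whenever mistakes can be detected and corrected. For $\forall\exists$-SAT an $\NP$ oracle does both, in a counterexample loop like that of \cite{BCGKT96}. For local search a witness always exists, so mistakes are evident, and we correct them by a downward self-reduction (compare \cite{HMR23}). For $\QSAT_k$, we view the formula as a game and replace each move by the short program that guesses it. This shortens the moves by a logarithmic factor. Checking that the value of the game has not changed costs one level of the oracle, and we recurse.

\medskip
\noindent\textbf{The Oracle (Theorem~\ref{t:oracle}).} We follow the framework of \cite{Imp11,HN21}. A sequence of random restrictions fixes more and more hidden variables, and the oracle announces the $\PH$ statements whose truth value has become fixed. Applied to the leaves of the formulas used to separate $\PH$ \cite{Yao85,Has86}, such restrictions would fix the value of the formula too. We use games with unique winning moves instead, and take the \emph{names of the winning moves} as the variables. Fixing most names does not decide the game. The moves must get shorter by a logarithmic factor in each round for enough variables to stay free, and this is what matches Theorem~\ref{t:ph}.

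\section{Preliminaries}

Logarithms are in base $2$, and we may assume that $\eps$ is rational. A tuple $(z_1,\dots,z_r)$ is encoded by a string of length between $\sum_i(|z_i|+1)$ and a constant times this sum. For a circuit $C$, $|C|$ is the length of its description. Oracle queries may be as long as the running time allows.

\medskip
\noindent\textbf{Time-bounded Kolmogorov complexity.} Fix a universal oracle machine $U$ that reads its inputs sequentially and simulates other machines with polynomial overhead. Let $\K^{t,A}(y\mid z)$ be the least length of a program $\pi$ such that $U^A(\pi,z)$ outputs $y$ within $t$ steps, or $\infty$ if there is none. When finite, it is at most $t$. We omit $A$ and $z$ when they are empty.

\medskip
\noindent\textbf{Average-case complexity.} We follow \cite{BT06}. The class $\Dist\mathcal C$ consists of the pairs $(L,\{\mathcal D_n\})$ where $L\in\mathcal C$ and $\mathcal D_n$ is samplable in time $\poly(n)$. Such a pair is in $\AvgP$ if there is a deterministic polynomial-time algorithm $H(x,1^n,1^q)$ that outputs $L(x)$ or $\bot$ for every $x$ in the support of $\mathcal D_n$, and outputs $\bot$ with probability at most $1/q$ over $x\sim\mathcal D_n$. In relativized classes, the sampler also has access to the oracle.

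\medskip
\noindent\textbf{Games.} A circuit $C$ on $kn$ inputs defines a game with $k$ rounds and $n$-bit moves. A \emph{position} of depth $i$ is a sequence $u$ of $i$ moves. At depth $k$, let $\val(u)=C(u)$. At smaller depths, let $\val(u)=1$ if and only if there is a \emph{winning move}, that is, a move $y$ with $\val(uy)=0$. Up to negations, $\QSAT_k$ asks for the value of the empty position. Likewise, every language in $\PH$ is described by games with a constant number of rounds, moves of polynomial length, and final values computable in polynomial time.

\medskip
\noindent\textbf{Pseudorandomness.} We use two standard results.

\begin{lemma}[\cite{GL89}]\label{l:gl}
There is a randomized algorithm that, given $1^n$, $1^q$ and oracle access to $f\colon\zo^n\to\zo$, runs in time $\poly(n,q)$ and has the following property. Every $z$ with $\Pr_w[f(w)=\langle w,z\rangle]\ge\frac12+\frac1q$ is output with probability at least $1/\poly(n,q)$. Here $\langle w,z\rangle$ is the inner product modulo $2$.
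\end{lemma}

\begin{lemma}[\cite{IW97,KvM02}]\label{l:kvm}
Let $A$ be an oracle. Suppose that some language in $\mathsf E$ needs $A$-oracle circuits of size $2^{\Omega(\ell)}$ at all large input lengths $\ell$. Then there is a generator $G_t\colon\zo^{O(\log t)}\to\zo^t$, computable in time $\poly(t)$, that fools $A$-oracle circuits of size $t$ with error $1/t$.
\end{lemma}

\section{A Mistake Bound for Finding Witnesses}

Throughout this section, fix $k\ge1$ and a $\Sigma_k^p$-complete language $A$, and assume that $\Dist\Sigma_{k+1}^p\subseteq\AvgP$.

\subsection{Useful Lemmas}

The first lemma collects standard consequences of the assumption (compare \cite{Hir20}).

\begin{lemma}\label{l:test}
\begin{itemize}
\item[(i)] There is a polynomial-time predicate $B$ such that $B(w,v)=1$ whenever $\K^{|w|,A}(v\mid w)\le|v|-5$, and $\Pr[B(w,v)=1]\le1/8$ for uniform $w,v$ of any given lengths.
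\item[(ii)] The generator of Lemma~\ref{l:kvm} exists for $A$.
\end{itemize}
\end{lemma}

\begin{proof}
The pairs with $\K^{|w|,A}(v\mid w)\le|v|-5$ form a language in $\Sigma_{k+1}^p$. For given lengths, it contains at most a $1/16$ fraction of all pairs. Take an $\AvgP$ algorithm for it under the uniform distributions, indexed by the two lengths, with $q=16$. Let $B(w,v)=0$ exactly when this algorithm answers ``no''. This proves (i).

For (ii), let $c$ be a large constant. For $N=2^\ell$, let $(w_N,v_N)$ be the first pair in $\zo^{N^c}\times\zo^N$ with $B(w_N,v_N)=0$. The unary language consisting of the strings $1^{N+i}$ such that $0\le i<N$ and bit $i$ of $v_N$ is $1$ lies in $\P^{\NP}$. Under the distribution concentrated on $1^n$, an $\AvgP$ algorithm with $q=2$ cannot output $\bot$, so this language is in $\P$. Hence the strings $v_N$ are the truth tables of a language in $\mathsf E$. An $A$-oracle circuit of size $\sqrt N$ for $v_N$ would give $\K^{N^c,A}(v_N\mid w_N)=O(\sqrt N\log N)$. For large $N$ this contradicts $B(w_N,v_N)=0$.
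\end{proof}

We often use (ii) as follows. If an event has probability at least $1/\poly(t)$ and is decided by an $A$-oracle circuit of size $\poly(t)$, then it contains an outcome that can be computed in time $\poly(t)$ from a \emph{seed} of $O(\log t)$ bits.

Next we need a chain rule. Chain rules under average-case easiness were proved in \cite{Hir22,GK22} for two strings and in \cite{KK25,HN25} for many strings. The removal of the oracle goes back to \cite{Hir20}. We prove the combination that we need by the same hybrid method, and claim no novelty for it.

\begin{lemma}[Chain rule]\label{l:chain}
There is a constant $c$ such that for every tuple $\bar z=(z_1,\dots,z_r)$ and every $t\ge\max\{2,|\bar z|\}$,
\[
\sum_{i=1}^r\K^{t^c}(z_i\mid z_1,\dots,z_{i-1})\;\le\;\K^{t,A}(\bar z)+c\,r\log t.
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa=\K^{t,A}(\bar z)$ is finite, so $\kappa\le t$. Let $b=\kappa+c_1r\lceil\log t\rceil$ and $a=t^{c_2}$, where first $c_1$ and then $c_2$ are chosen large enough. Pad $z_i$ to $\hat z_i=z_i10^{t-|z_i|}$. For $w\in\zo^a$, let $w_1,\dots,w_b$ be its first $b$ blocks of $t+1$ bits.

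A sequence $\sigma\in\{1,\dots,r\}^{l}$ with $l\le b$ defines a hybrid distribution on pairs $(w,v)\in\zo^a\times\zo^b$. Here $w$ is uniform, $v_j=\langle w_j,\hat z_{\sigma_j}\rangle$ for $j\le l$, and the other bits of $v$ are uniform. Let $p(\sigma)$ be the probability that $B(w,v)=1$. The empty sequence has $p\le1/8$. If $\sigma$ is nondecreasing and has length $b$, then $p(\sigma)=1$. Indeed, $v$ can then be computed in $a$ steps, with oracle $A$, from $w$, a program for $\bar z$, the number $t$, and the multiplicities in $\sigma$. This description has $\kappa+O(r\log(c_1t))\le b-5$ bits.

Using the generator, we can deterministically compute an estimate $\tilde p(\sigma)$ within $1/(16b)$ of $p(\sigma)$. This takes time $\poly(t)$, given $t$, $b$, $\sigma$ and the strings $z_i$ whose indices occur in $\sigma$. Start with the empty sequence. In phase $i=1,\dots,r$, append $i$ to $\sigma$ for as long as $|\sigma|<b$ and $\tilde p(\sigma i)\le\tilde p(\sigma)+1/(4b)$. Each appended symbol raises $p$ by at most $3/(8b)$. So $p$ never exceeds $1/2$, and the length never reaches $b$. Let $k_i$ be the number of symbols appended in phase $i$, and let $\sigma^i$ be the sequence after that phase. Then
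\[
\sum_i k_i<b\qquad\text{and}\qquad p(\sigma^i i)-p(\sigma^i)\ge\frac1{8b}.
\]
Moreover, $\sigma^i$ is computable in time $\poly(t)$ from $t,b,k_i$ and $z_1,\dots,z_{i-1}$.

Fix $i$, and let $l=|\sigma^i|+1$. Draw $(w,v)$ from the hybrid $\sigma^i$. Guess $v_l$ if $B(w,v)=1$, and $1-v_l$ otherwise. The guess equals $\langle w_l,\hat z_i\rangle$ with probability $\frac12+p(\sigma^ii)-p(\sigma^i)$. Let $\omega$ denote all the randomness other than $w_l$. For at least a $1/(16b)$ fraction of $\omega$, the guess is correct with probability at least $\frac12+\frac1{16b}$ over $w_l$. For fixed $\omega$, we can evaluate the guess as a function of $w_l$ from $z_1,\dots,z_{i-1}$ and the $k_i$ bits $\langle w_j,\hat z_i\rangle$ with $\sigma^i_j=i$. Given these bits, Lemma~\ref{l:gl} recovers $z_i$ with probability $1/\poly(t)$ over $\omega$ and its own coins. A circuit of size $\poly(t)$ decides whether this happens, so some seed succeeds. Hence $\K^{\poly(t)}(z_i\mid z_1,\dots,z_{i-1})\le k_i+O(\log t)$. Summing over $i$ proves the lemma.
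\end{proof}

The third lemma says that either some witness is easy to guess, or the oracle shortens the description of every witness. Its first case is the hitting-set argument behind the time-bounded coding theorems of \cite{AF09,LOZ22}, and its second is Sipser's hashing argument \cite{Sip83}. Descriptions of a single witness with and without an oracle are also compared in \cite{HLO25,GHLLO26}.

\begin{lemma}\label{l:dich}
For every predicate $Q\in\P^{\Sigma_{k-1}^p}$ there is a constant $c$ with the following property. If $Q(h,y)$ holds, $t\ge\max\{2,|h|\}$, and $s\ge0$ is an integer, then
\begin{itemize}
\item[(a)] some $y'$ with $Q(h,y')$ has $\K^{t^c}(y'\mid h)\le s+c\log t$, or
\item[(b)] $\K^{t^c,A}(y\mid h)\le\K^t(y\mid h)-s+c\log t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=\K^t(y\mid h)$. If $\kappa=\infty$ then (b) holds, and if $\kappa\le s+1$ then (a) holds. So assume $s+1<\kappa\le t$. Let $\Pi\subseteq\zo^\kappa$ be the set of programs that, given $h$, output within $t$ steps some $y'$ with $Q(h,y')$. It contains a program $\pi$ for $y$.

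Suppose that $|\Pi|\ge2^{\kappa-s}$. A random affine map $\mathbb F_2^{s+1}\to\mathbb F_2^\kappa$ has pairwise independent values, and on average at least two of them lie in $\Pi$. By Chebyshev's inequality, its image meets $\Pi$ with probability at least $1/2$. One query to $A$ decides this event, so some seed gives such a map. The seed, a suitable input to the map, and $t,\kappa,s$ describe a member of $\Pi$ with no oracle. This gives (a).

Suppose that $|\Pi|<2^{\kappa-s}$. With probability at least $1/2$, a random linear map $\mathbb F_2^\kappa\to\mathbb F_2^{\kappa-s+1}$ separates $\pi$ from all other members of $\Pi$. Again one query to $A$ decides this, so some seed gives such a map. From the seed, the image of $\pi$, and $t,\kappa,s$, we find $\pi$ by prefix search with oracle $A$. This gives (b).
\end{proof}

\subsection{Putting It All Together}

\begin{definition}
Fix a relation $R(x,u,y)$ and numbers $m,s,T$. A \emph{history} is a tuple $h=(x,u_1,y_1,\dots,u_r,y_r)$ with $r\ge0$. Let
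\[
\List(h,u)=\{\,y:\K^T(y\mid x,u_1,y_1,\dots,u_r,y_r,u)\le s\,\}.
\]
A pair $(u,y)$ is a \emph{mistake} for $h$ if $|u|,|y|\le m$ and $R(x,u,y)$ holds, but $R(x,u,y')$ fails for every $y'\in\List(h,u)$.
\end{definition}

\begin{lemma}[Mistake bound]\label{l:main}
For every $R\in\P^{\Sigma_{k-1}^p}$ and $\eps\in(0,1)$ there is a constant $c$ such that the following holds for all large $m$, with
\[
s=\lceil cm/\log m\rceil\qquad\text{and}\qquad T=2^{\lfloor m^{1-\eps/2}\rfloor}.
\]
Let $h=(x,u_1,y_1,\dots,u_r,y_r)$ with $|x|\le2^{m^{1-\eps}}$. If each $(u_i,y_i)$ is a mistake for the part of $h$ before it, then $r\le|x|/m$.
\end{lemma}

\begin{proof}
Suppose not, and truncate $h$ so that $r=\lfloor|x|/m\rfloor+1$. Then $|x|<rm\le|x|+m$, so $|h|=O(rm)$. Write $\Phi(t)=\K^{t,A}(h)$. For a suitable constant $c_0$, the time bound $t_0=(rm)^{c_0}$ satisfies $t_0\ge|h|$ and $\Phi(t_0)\le c_0rm$.

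\begin{claim}\label{c:drop}
There is a constant $d\ge2$, independent of $c$, such that $\Phi(t^d)\le\Phi(t)-r(s-d\log T)$ whenever $t\ge t_0$ and $t^d\le T$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:drop}]
For a prefix $h'=(x,u_1,y_1,\dots,u_i)$, let $Q(h',y)$ mean $R(x,u_i,y)$. Let $c_1$ be a constant that works in Lemmas~\ref{l:chain} and~\ref{l:dich}, let $\tau=t^{c_1}$, and take $d\ge c_1^2$.

By Lemma~\ref{l:chain}, each of the $2r+1$ entries of $h$ is computed from the preceding entries by a program that runs in time $\tau$. The shortest such programs have total length at most $\Phi(t)+O(r\log t)$. Apply Lemma~\ref{l:dich} to each $y_i$, with time bound $\tau$ and with $s-\lceil c_1\log\tau\rceil\ge0$ in place of $s$. Since $\tau^{c_1}\le T$, case (a) would put a witness for $u_i$ in the list, which is impossible for a mistake. So case (b) holds, and we can replace the program for $y_i$ by an $A$-oracle program that is shorter by $s-O(\log t)$ bits.

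Concatenate the $2r+1$ programs, together with their lengths. The result computes $h$ in time $\poly(t)$ with oracle $A$, and has length at most $\Phi(t)-rs+O(r\log t)$. The claim follows for a large enough $d$.
\end{proof}

Let $L=\lfloor\eps\log m/(4\log d)\rfloor$. Then $d^L\log t_0=O(m^{1-3\eps/4})$, so $t_0^{d^L}\le T$ for large $m$. Applying the claim $L$ times gives
\[
0\le c_0rm-Lr(s-d\log T).
\]
Hence $s\le c_0m/L+d\log T=(4c_0\eps^{-1}\log d+o(1))\,m/\log m$. This is a contradiction for any integer $c\ge5c_0\eps^{-1}\log d$.
\end{proof}

\section{Worst-Case Algorithms in Heuristica}

In this section $s$ and $T$ are as in Lemma~\ref{l:main}, and $m=\Theta(n)$. Each algorithm starts with the history $h=(x)$ and appends only mistakes. So it appends at most $|x|$ pairs, and every list can be computed in time $2^s\poly(T)=2^{O(n/\log n)}$. Small values of $n$ are handled by exhaustive search.

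\subsection{Two Quantifier Blocks and Local Search}

\begin{proof}[Proof of Theorem~\ref{t:sat}]
All relations in this proof are in $\P$, so we use Lemma~\ref{l:main} with $k=1$.

\medskip
\noindent\emph{(a)} Let $x=C$ and $m=n$, and let $R(C,u,y)$ mean that $|u|=a$, $|y|=b$ and $C(u,y)=1$. Repeat the following steps.
\begin{enumerate}
\item Use the oracle to find $u\in\zo^a$ such that no $y\in\List(h,u)$ satisfies $R(C,u,y)$. If there is none, accept.
\item Use the oracle to find $y$ with $R(C,u,y)$. If there is none, reject. Otherwise append $(u,y)$ to $h$.
\end{enumerate}
Step 1 is an $\NP$ search on an input padded to length $2^{O(n/\log n)}$. Both answers are correct when given. Each appended pair is a mistake, so there are at most $|C|+1$ iterations.

\medskip
\noindent\emph{(b)} Use the same $R$, and go through all $u\in\zo^a$ in order. If $\List(h,u)$ contains a witness, move on. Otherwise try all $2^b$ strings $y$. Reject if none is a witness, and append the first witness if there is one. Accept after the last $u$. The exhaustive search runs at most $|C|+1$ times, so the total time is $2^{a+O(n/\log n)}+2^b\poly(|C|)$.

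\medskip
\noindent\emph{(c)} Let $x=(S,V)$, and let $V$ have $D\le|x|$ output bits. A question is a pair $u=(v,i)$ with $v\in\zo^n$ and $0\le i\le D$, written with $m=2n$ bits. Let $R(x,(v,i),w)$ mean that $w\in\zo^n$ and
\[
w\text{ is a local optimum}\qquad\text{or}\qquad\lfloor V(w)/2^i\rfloor>\lfloor V(v)/2^i\rfloor.
\]
The following procedure $\Climb(v,i)$ returns such a $w$. All calls share one history $h$.
\begin{enumerate}
\item If $i=0$, return $v$ if it is a local optimum, and $S(v)$ otherwise.
\item If $\List(h,(v,i))$ contains a witness, return it.
\item Let $w=\Climb(v,i-1)$. If $w$ is not a local optimum, replace it by $\Climb(w,i-1)$.
\item If $h$ did not change during Step 3, append $((v,i),w)$ to $h$. Return $w$.
\end{enumerate}
In Step 3, either we find a local optimum or $\lfloor V/2^{i-1}\rfloor$ grows by at least $2$, in which case $\lfloor V/2^i\rfloor$ grows. So the procedure is correct by induction on $i$. Since $V<2^D$, the call $\Climb(0^n,D)$ returns a local optimum.

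The condition in Step 4 ensures that each appended pair is a mistake for the current history. During every call that reaches Step 3, some pair is appended, either by that call or by a descendant. At most $D$ such calls are active at any moment. Hence at most $D|x|$ calls reach Step 3, and there are at most $2D|x|+1$ calls in all. The total time is $2^{O(n/\log n)}$.
\end{proof}

\subsection{A Logarithmic Factor for Each Level}

\begin{proof}[Proof of Theorem~\ref{t:ph}(a)]
We use induction on $j$, for all $k$ and $\eps$ at once. The case $j=0$ is exhaustive search. Let $j\ge1$, and let $C$ define the game. Let $R(C,u,y)$ mean that $y$ is a winning move at position $u$. This relation is in $\PH$, so Lemma~\ref{l:main} applies, with $x=C$ and with $m=O(n)$ bounding the length of a position.

For a history $h$, consider the \emph{restricted game} in which the moves allowed at $u$ are $0^n$ and the $n$-bit strings in $\List(h,u)$. Write $\val_h$ for its values. An allowed move can be named by $s+1$ bits that encode a program for it, where invalid names stand for $0^n$. A circuit constructible in time $\poly(T)$ decodes a sequence of names and evaluates $C$. For large $n$ its length is at most $2^{s^{1-\eps/4}}$. By the induction hypothesis, we can compute $\val_h(u)$ for any $u$ with a $\Sigma_{j-1}^p$ oracle in time
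\[
2^{O(s/\log^{j-1}s)}=2^{O(n/\log^jn)}.
\]

Call a position $u$ and a move $y\in\zo^n$ a \emph{violation} if $\val_h(u)=\val_h(uy)=0$. Its depth is the depth of $u$.

\begin{claim}\label{c:viol}
If there is no violation, then $\val_h=\val$. A violation of maximum depth is a mistake for $h$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:viol}]
Suppose that no violation has depth $i$ or more. Then $\val_h$ and $\val$ agree at all depths $i$ or more, by downward induction. They agree at depth $k$. At a smaller depth, if $\val_h(u)=1$ then an allowed move leads to value $0$. If $\val_h(u)=0$ then every move leads to value $1$, since there is no violation at $u$. Taking $i=0$ gives the first statement.

Let $(u,y)$ be a violation of maximum depth. Then the two values agree on all children of $u$. So $y$ is a winning move, and no allowed move is winning because $\val_h(u)=0$.
\end{proof}

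With a $\Sigma_j^p$ oracle, we can find a violation of maximum depth, or learn that there is none, in time $2^{O(n/\log^jn)}$. We append it to $h$ and repeat. After at most $|C|$ appends there is no violation, and we output $\val_h$ of the empty position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ph}(b)]
Consider the game for an input $z$ of length $N$. We shorten its moves in two steps.

First we make them $O(N)$ bits long, one round at a time. Suppose that this has been done for the first $i-1$ rounds. Let $u$ be a position of depth $i-1$ and value $1$. Its lexicographically first winning move $y$ is computable from $(z,u)$ in polynomial time with an oracle in $\PH$. Lemma~\ref{l:chain} with $r=1$ gives $\K^{\poly(N)}(y)=O(N)$. So we may replace the moves of round $i$ by programs of length $O(N)$, run for polynomial time, without changing any value at depth $i-1$.

Next, apply Lemma~\ref{l:main} with $\eps=1/2$ and with $x$ empty. The questions are the pairs $(z,u)$, the witnesses are the winning moves, and $m=O(N)$. Since $|x|/m=0$, the initial history has no mistakes at all. As in Claim~\ref{c:viol}, the restricted game therefore has the correct value. Its moves have $s+1=O(N/\log N)$ bits, and its circuit has length at most $2^{s^{7/8}}$. By part (a), it can be evaluated with a $\Sigma_j^p$ oracle in time $2^{O(s/\log^js)}=2^{O(N/\log^{j+1}N)}$.
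\end{proof}

Every step so far, including Lemmas~\ref{l:gl} and~\ref{l:kvm}, remains valid when all machines and circuits are given a common oracle.

\section{A Heuristica with an Infinite Hierarchy}

\subsection{A Switching Lemma for Large Domains}

We consider Boolean functions of variables $X_v$ with finite domains. Let $\cT_0(b)$ be the class of functions computed by decision trees of depth at most $b$, where each query reveals one variable. For $j\ge1$, let $\cT_j(b)$ be the class computed by decision trees of depth at most $b$ in which each query is an OR of at most $2^b$ functions from $\cT_{j-1}(b)$. This class models computation with a $\Sigma_j^p$ oracle, and it is closed under fixing variables. A function in $\cT_j(b)$ has at most $4^{bj}$ \emph{bottom ORs}, meaning ORs of functions from $\cT_0(b)$.

A \emph{condition} has the form $X_v\in W$. A \emph{$b$-DNF} is an OR of terms, each a conjunction of at most $b$ conditions on distinct variables. Every bottom OR is a $b$-DNF. A \emph{restriction} $\rho$ confines each $X_v$ to a nonempty subset $\rho(v)$ of its domain. A random restriction with independent coordinates is \emph{$\eta$-good} for the condition $X_v\in W$ if for every $a\in W$,
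\begin{equation}\label{e:good}
\sum_{S:\;a\in S,\;S\not\subseteq W}|S|\cdot\Pr[\rho(v)=S]\;\le\;\eta\cdot\Pr[\rho(v)=\{a\}].
\end{equation}

The next lemma is a variant of H\aa stad's switching lemma \cite{Has86}. We prove it by Razborov's encoding argument \cite{Raz95}, in the weighted form of \cite{Tha22}.

\begin{lemma}\label{l:switch}
Let $F$ be a $b$-DNF, and let $\rho$ be $\eta$-good for all its conditions. The probability that $F$ restricted by $\rho$ has no decision tree of depth less than $s$ is at most $(2b\eta)^s$.
\end{lemma}

\begin{proof}
Under $\rho$, call $X_v\in W$ \emph{false} if $\rho(v)\cap W=\emptyset$, \emph{true} if $\rho(v)\subseteq W$, and \emph{open} otherwise. The canonical decision tree takes the first term with no false condition, and outputs $0$ if there is none. It outputs $1$ if this term has no open condition. Otherwise it queries the variables of the open conditions in order, fixes them to the answers, and repeats.

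Call $\rho$ \emph{bad} if it has positive probability and this tree has a path with at least $s$ queries. Fix such a path. Let $v_1,\dots,v_s$ be its first $s$ variables, $W_i$ the corresponding open conditions, and $\pi_i$ the answers. Let $S_i=\rho(v_i)$, and pick $a_i\in S_i\cap W_i$. Obtain $\rho^*$ from $\rho$ by replacing each $S_i$ with $\{a_i\}$. Let $\beta$ record, for each $i$, the place of $W_i$ in its term, and whether $W_i$ is the last of the $s$ conditions to come from that term. There are at most $(2b)^s$ values of $\beta$.

We claim that $\rho^*$, $\beta$ and the pairs $(S_l,\pi_l)$ for $l<i$ determine $v_i$ and $W_i$. Suppose that some initial terms of the path have been identified. In $\rho^*$, reset their queried variables to the answers $\pi_l$. The result refines the restriction held by the canonical tree at this point. So every term before the next one on the path still has a false condition. The next term has none: its true conditions stay true, and each open one was either satisfied by some $a_l$ or left unchanged. This identifies the next term, and $\beta$ identifies its queried conditions.

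In particular, $\rho$ is determined by $\rho^*$, $\beta$ and all the pairs $(S_i,\pi_i)$. Also,
\[
\Pr[\rho]=\Pr[\rho^*]\prod_{i=1}^s\frac{\Pr[\rho(v_i)=S_i]}{\Pr[\rho(v_i)=\{a_i\}]},
\]
where the denominators are positive by \eqref{e:good}. Fix $\rho^*$ and $\beta$, and sum over $(S_s,\pi_s)$, then over $(S_{s-1},\pi_{s-1})$, and so on. Since $a_i,\pi_i\in S_i$ and $S_i\not\subseteq W_i$, each sum contributes a factor of at most $\eta$ by \eqref{e:good}. Summing over $\rho^*$ and $\beta$ bounds the probability of a bad $\rho$ by $(2b\eta)^s$.
\end{proof}

\begin{corollary}\label{c:switch}
Let $f\in\cT_j(b)$, where $j\ge1$ and $b\ge2j+1$. Write its bottom ORs as $b$-DNFs, and let $\rho$ be $\frac1{4b}$-good for their conditions. Then $f$ restricted by $\rho$ is in $\cT_{j-1}(b^3)$, except with probability $2^{-b}$.
\end{corollary}

\begin{proof}
Except with probability $4^{bj}2^{-b^2}\le2^{-b}$, all bottom ORs become decision trees of depth at most $b^2$. Substitute them into the trees that query them.
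\end{proof}

\subsection{A Lower Bound for Games with Unique Winning Moves}

A $0/1$ labelling of a rooted tree is \emph{legal} if each non-leaf labelled $1$ has exactly one child labelled $0$, and each non-leaf labelled $0$ has none. Legal labels are the values of a game in which winning moves are unique.

\begin{lemma}\label{l:tree}
For every $j\ge0$ there is an integer $a_j\ge1$ such that the following holds for all large $b$. On a complete tree of depth $j+1$ and arity at least $b^{a_j}$, no function in $\cT_j(b)$ of the leaf labels equals the root label on all legal labellings.
\end{lemma}

\begin{proof}
For $j=0$, take $a_0=2$. A decision tree of depth $b$ cannot tell the all-ones input from all the inputs with a single zero.

Let $j\ge1$, and suppose that $F\in\cT_j(b)$ computes the root label. We may delete a node by labelling it $1$ and fixing a legal labelling below it. Put $f=b^{3a_{j-1}}$, $M=100bf^j$ and $g=8bM$. If $a_j$ is large enough, we can delete nodes so that the arity is $f$ at depths less than $j-1$, is $100bf$ at depth $j-1$, and is $g$ at depth $j$. There are then $M$ nodes of depth $j$.

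For each such node $v$, let $X_v$ be its child labelled $0$, or $\none$ if there is no such child. Thus $v$ has label $0$ exactly when $X_v=\none$. On legal labellings, each bottom OR of $F$ is a $b$-DNF in these variables. Its conditions have the form $X_v=c$ or $X_v\notin Z$, where $c$ is a child of $v$ and $Z$ is a set of at most $b$ children.

Choose the sets $\rho(v)$ independently. The set $\{\none\}$ has probability $1/(10M)$, and each set $\{c,\none\}$ has probability $1/(10bg)$. The remaining probability is shared equally by the sets $\{c\}$, so each gets at least $0.8/g$. This restriction is $\frac1{4b}$-good. For $X_v=c$, the left side of \eqref{e:good} is $\frac2{10bg}=\frac1{4b}\cdot\frac{0.8}g$. For $X_v\notin Z$, it is zero unless $a=\none$, and then it is at most $\frac{2b}{10bg}=\frac1{4b}\cdot\frac1{10M}$.

Call $v$ \emph{live} if $|\rho(v)|=2$. With positive probability, the following all hold.
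\begin{itemize}
\item No $\rho(v)$ equals $\{\none\}$. This fails with probability at most $1/10$.
\item Every node of depth $j-1$ has at least $f$ live children. The expected number is $10f$, so by a Chernoff bound this fails with probability at most $f^{j-1}e^{-f}$.
\item The restricted $F$ is in $\cT_{j-1}(b^3)$ as a function of the $X_v$. By Corollary~\ref{c:switch}, this fails with probability at most $2^{-b}$.
\end{itemize}
Keep exactly $f$ live children of each node of depth $j-1$. For every other $v$, set $X_v$ to the child in $\rho(v)$, so that $v$ has label $1$. The kept nodes are the leaves of a complete tree of depth $j$ and arity $f$. Each legal labelling of this tree extends to a legal labelling consistent with $\rho$, and querying a kept variable is the same as querying its node's label. So a function in $\cT_{j-1}(b^3)$ computes the root label of this tree, contrary to the induction hypothesis.
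\end{proof}

\subsection{The Oracle}

Let $t_e=2^{3^e}$ and $b_e=t_e^2$, so that $b_{e+1}=b_e^3$. The oracle contains only strings of the following two kinds.

\medskip
\noindent\textbf{Leaf strings.} For given $j$ and $N$, let $\ell_0=N$ and $\ell_{i+1}=\lfloor\ell_i/(10\log N)\rfloor$. Write $\ell=\ell_{j+1}=\Theta(N/\log^{j+1}N)$. The \emph{forest} for $(j,N)$ has nodes $(x,c_1,\dots,c_i)$ for $0\le i\le j+1$, where $x\in\zo^N$ and each $c_l$ is in $\zo^{\ell_l}$. The roots are the strings $x$.

Each non-leaf has one variable, which points to one of its children. The variable of a root also contains one more bit, the label of that root. A node other than a root has label $0$ if and only if its parent has label $1$ and points to it. Every assignment thus gives a legal labelling, and the label of a leaf is determined by the $j+1$ variables above it.

We use only a sparse sequence of forests. In these, the string $0\langle j,x,c_1,\dots,c_{j+1}\rangle$ is in $\cO$ exactly when that leaf has label $1$. For any $x$, consider the game with moves $c_1,\dots,c_{j+1}$ whose final value is the membership of this string in $\cO$. Let $L_j$ be the set of $x$ for which the game has value $1$. Then $L_j\in\Sigma_{j+1}^{p,\cO}$, and in a forest that we use, $L_j(x)$ is the label of $x$.

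To choose the forests, list all triples $(j,M,M')$, each infinitely often. Here $M$ is a deterministic oracle machine, and $M'$ is a clocked polynomial-time $\Sigma_j$ oracle machine in prenex form. The $g$-th triple gets the forest for $(j,N_g)$. Its \emph{deadline} $e_g$ is the largest $e$ with $b_e\le2^\ell$, so that $t_{e_g}>2^{\ell/6}$. We take $N_g>j$ large enough in terms of $g$ for the estimates below, and so that $N_{g}>\max\{N_{g-1},t_{e_{g-1}}\}$ and $e_g>e_{g-1}$.

\medskip
\noindent\textbf{Helper strings.} A \emph{statement of level $i$ and depth $d\ge1$} has the form
\[
\Psi:\qquad\exists y_1\,\forall y_2\cdots y_d\in\zo^p\quad P^{\cO}(x,y_1,\dots,y_d)\text{ accepts within }t_i\text{ steps},
\]
where $P$ is a deterministic oracle machine and $|P|+|x|+d(p+1)\le t_i$. For $\beta\in\zo$, the \emph{helper string} for $(\Psi,\beta)$ starts with $1$, encodes this pair, and is padded to length $t_{i+d+1}$. We ignore the finitely many statements whose encoding does not fit.

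\medskip
\noindent\textbf{The construction.} At first all variables are free. Stage $e=1,2,\dots$ has three steps.
\begin{enumerate}
\item Independently, each free variable stays free with probability $1/(2q^2b_e)$, where $q$ is the size of its domain. Otherwise it is fixed to a uniformly random value.
\item A helper string for $(\Psi,\beta)$ of length $t_e$ is put in $\cO$ if $\Psi$ has truth value $\beta$ under every assignment to the free variables.
\item If $e=e_g$, all remaining variables of the $g$-th forest are fixed, as described in Claim~\ref{c:diag}.
\end{enumerate}
Step 2 is well defined, because $\Psi$ can query only helper strings decided at earlier stages. A helper string in $\cO$ always gives the correct value of its statement. Step 1 is $(1/b_e)$-good for every condition, since the left side of \eqref{e:good} is at most $1/(2qb_e)$ and each value has probability at least $1/(2q)$.

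\begin{claim}\label{c:help}
Condition on any outcome of the first $i$ stages. Let $\Psi$ have level $i$ and depth $d$, with $b_i\ge2d+1$. The probability that neither helper string for $\Psi$ is in $\cO$ is at most $d\,2^{-b_i}+2b_i^{-2}$.
\end{claim}

\begin{proof}
A run of $P$ makes at most $t_i$ queries. Each answer is either already decided or is a leaf label determined by at most $t_i$ variables. So $\Psi$, as a function of the free variables, is in $\cT_d(b_i)$. Apply Corollary~\ref{c:switch} to Step 1 of each of the next $d$ stages, using $1/b_{e+1}\le1/(4b_e)$. Step 3 only fixes variables, which preserves each class. Except with probability $d\,2^{-b_i}$, the function is in $\cT_0(b_{i+d})$ after stage $i+d$. By Lemma~\ref{l:switch} with $s=1$, Step 1 of the next stage makes it constant, except with probability $2b_{i+d}/b_{i+d+1}\le2b_i^{-2}$.
\end{proof}

For the $g$-th triple $(j,M,M')$, let $b=\lfloor2^{\ell/(7a_j)}\rfloor$. Then $b^{a_j}\le2^\ell$ and $b\le t_{e_g}$. The \emph{truncated run} on $x$ simulates $M(x)$ with oracles $\cO$ and the language of $M'^{\,\cO}$. It rejects as soon as the number of steps of $M$, plus the time bounds of $M'$ on the queries made, would exceed $b$.

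\begin{claim}\label{c:diag}
With probability at least $1-2^{-N_g}$, Step 3 of stage $e_g$ can be carried out so that the truncated run disagrees with $L_j$ on some input of length $N_g$.
\end{claim}

When this is not possible, Step 3 fixes the variables arbitrarily.

\begin{proof}
Write $N=N_g$ and $e=e_g$. We have $e\le\log N$ and $b_1\cdots b_e\le b_e^{3/2}\le2^{3\ell/2}$. A variable at depth $i\le j$ has domain size $q\le2^{\ell_{i+1}+1}$. After Step 1 of stage $e$ it is free, independently of the others, with probability at least
\[
(2q^2)^{-e}\,2^{-3\ell/2}\;\ge\;2^{-5\ell_{i+1}\log N}\;\ge\;2^{-\ell_i/2}.
\]
So among the roots, or among any $2^{\ell_i}$ siblings at depth $i\le j$, the expected number of free variables is at least $2^{\ell_i/2}\ge2^{2\ell}$. By a Chernoff bound, fewer than $2^\ell$ are free with probability at most $\exp(-2^\ell)$. There are $2^{O(N)}$ such groups. Hence, with probability at least $1-2^{-N}$, some root $x$ has a complete subtree $Y$ of depth $j+1$ and arity $2^\ell$ in which every variable is free.

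Fix the remaining variables of this forest outside $Y$ arbitrarily, and let the variables in $Y$ point only into $Y$. Every legal labelling of $Y$ can be obtained in this way. A node outside $Y$ whose parent is in $Y$ always has label $1$, so all labels outside $Y$ are constant.

The truncated run on $x$ involves only strings of length at most $b\le t_e$. The helper strings of these lengths have been decided, the earlier forests are fixed, and the strings of later forests are too long. So the outcome is a function in $\cT_j(b)$ of the leaf labels of $Y$. By Lemma~\ref{l:tree}, it differs from the root label on some legal labelling. We fix the variables of $Y$ to give that labelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:oracle}]
We show that $\cO$ has both properties with probability $1$.

\medskip
\noindent\emph{Worst-case hardness.} By the Borel--Cantelli lemma, almost surely the event in Claim~\ref{c:diag} holds for all but finitely many $g$. Suppose that some $M$ decides $L_j$ in time $2^{o(N/\log^{j+1}N)}$, using the language of some $M'^{\,\cO}$ as its oracle. For all large $g$ that carry the triple $(j,M,M')$, the runs on inputs of length $N_g$ are never cut short. So $M$ errs on one of these inputs, a contradiction.

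\medskip
\noindent\emph{Average-case easiness.} Fix a clocked polynomial-time machine that defines a language $L\in\Sigma_d^{p,\cO}$, and a clocked polynomial-time oracle sampler. There is a polynomial $p_0(n)\ge n$ with the following property. If $t_i\ge p_0(n)$, then the sampler halts on $1^n$ within $t_i$ steps, and for each possible output $x$, ``$x\in L$'' is expressed by a statement of level $i+1$ and depth $d$.

On input $(x,1^n,1^q)$, our algorithm takes the least $i\ge i_0$ with $t_i\ge\max\{p_0(n),q\}$, where $i_0$ is a constant chosen below. It queries the two helper strings for this statement. It outputs the value given, or $\bot$ if neither string is in $\cO$. It never errs. Its queries have length $t_{i+d+2}=t_i^{3^{d+2}}$, so it runs in polynomial time.

Fix $i$ and $n$ with $t_i\ge p_0(n)$, and fix the sampler's coins. After stage $i$, the sampler's output is given by a decision tree of depth at most $b_i$. Follow this tree using the values assigned in Step 1 of stage $i+1$. We meet a variable that stays free with probability at most $b_i/b_{i+1}=b_i^{-2}$. Otherwise the output $x$ is determined by the first $i+1$ stages. In that case, for large $i$, Claim~\ref{c:help} bounds the probability of $\bot$ by $d\,2^{-b_{i+1}}+2b_{i+1}^{-2}\le b_i^{-2}$.

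So the expected fraction of coins that lead to $\bot$ is at most $2b_i^{-2}=2t_i^{-4}$. By Markov's inequality and a union bound over $n\le t_i$, this fraction exceeds $1/t_i$ for some such $n$ with probability at most $2t_i^{-2}$. These bounds are summable, so almost surely this happens for only finitely many $i$. Take $i_0$ larger than all of them. Then the algorithm outputs $\bot$ with probability at most $1/t_i\le1/q$. There are countably many machines and samplers, so almost surely $\Dist\PH^{\cO}\subseteq\AvgP^{\cO}$.
\end{proof}

\section{Concluding Remarks and Open Problems}

Part (a) of Theorem~\ref{t:ph} is also optimal relative to $\cO$. Membership in $L_j$ is an instance of $\QSAT_{j+1}$ with oracle gates and with $n=\Theta(N/\log N)$ bits per block. So no machine with a $\Sigma_j^{p,\cO}$ oracle solves that problem in time $2^{o(n/\log^jn)}$. For $j=0$, this shows that exponential hardness of ordinary circuit satisfiability cannot give average-case hardness by a relativizing proof. In that sense, the two quantifier blocks in Theorem~\ref{t:sat} are necessary.

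We do not exclude Heuristica, and the hardness that we obtain is for $\Sigma_2^p$ and for errorless algorithms. Can the assumption of Theorem~\ref{t:sat} be weakened to $\Dist\NP\subseteq\AvgP$? Our proof needs the second level because case (b) of Lemma~\ref{l:dich} uses an $\NP$ oracle.

Finally, Theorem~\ref{t:sat}(c) corrects its mistakes by a downward self-reduction. We do not know whether a similar algorithm exists for $\mathsf{PPAD}$.

\end{document}
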